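# Sums of units among the coefficients of a multivariate D-finite series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bell and Smertnig described the multivariate D-finite series all of whose coefficients are sums of at most $r$ elements of a finitely generated multiplicative group. We remove the hypothesis on the coefficients. For every D-finite series, the indices of such coefficients form a semilinear set, on which the Bell–Smertnig description holds, together with an exceptional set for which we prove a power-saving bound. The bound is uniform in $r$. Consequently, their theorem remains true if the number of summands is only assumed to be $o(\sqrt{\log|n|/\log\log|n|})$.

## 1. Introduction

Let $K$ be a field of characteristic zero, $G\le K^*$ a finitely generated group, and $\mathbb N=\{0,1,\dots\}$. For $a\in K$, let $\ell(a)$ be the least $r$ such that $a$ is a sum of $r$ elements of $G$. Thus $\ell(0)=0$, and $\ell(a)=\infty$ if there is no such $r$.

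A function $f:\mathbb N^d\to K$ is *D-finite* if the partial derivatives of $F=\sum f(n)x^n$ span a finite-dimensional space over $K(x)$. A *simple linear set* of rank $s$ is a set $S=a+b_1\mathbb N+\dots+b_s\mathbb N$, where $a,b_i\in\mathbb N^d$ and the $b_i$ are linearly independent. We write
$$f_S(n)=f(a+n_1b_1+\dots+n_sb_s)\qquad(n\in\mathbb N^s).$$
A *cube of side $N$* is the set of lattice points of $a+[0,N)^s$, with $a\in\mathbb N^s$. A set has *Banach density zero* if it has $o(N^s)$ points in cubes of side $N$, uniformly in $a$.

### Previous results

* Extending the one-variable theorems of Pólya and Bézivin [B1], Bell and Smertnig [BS] proved the following. If $f$ is D-finite and $\ell(f(n))\le r$ for **all** $n$, with $r$ **fixed**, then $\mathbb N^d$ is a finite disjoint union of simple linear sets on which $f$ has the form (1) below, with at most $r$ terms. In particular, $F$ is rational.
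* Without a hypothesis on the coefficients, the general results I know concern $d=1$ and $r\le1$. There, $\{n:\ell(f(n))\le r\}$ is a finite union of arithmetic progressions and a set of density zero. This is due to Bézivin [B2] and Methfessel [M] for $r=0$. It is due to Bell, Chen and Hossain [BCH], with Banach density, for $r=1$. These statements give no rate of decay.
* Sharper results exist for special sequences. See [BBY] for zeros under additional hypotheses on the recurrence, and [DH] for the growth of $\ell(n)$.

### New results

Put $\Lambda(N)=\sqrt{\log N/\log\log N}$.

**Theorem 1.** *Let $f:\mathbb N^d\to K$ be any D-finite function. There are constants $c,C>0$, a partition of $\mathbb N^d$ into finitely many simple linear sets $S$, and numbers $r_S\in\mathbb N\cup\{\infty\}$ such that the following hold for each part $S$, of rank $s$ say.*

*(a) If $r_S<\infty$, there are $g_{ij}\in G$ with*
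$$f_S(n)=\sum_{i=1}^{r_S}g_{i0}\,g_{i1}^{n_1}\cdots g_{is}^{n_s}\qquad\text{for all }n\in\mathbb N^s.\tag{1}$$

*(b) For all integers $N\ge3$ and $0\le r<r_S$ with $r\le c\Lambda(N)$,*
$$\#\{n\in[0,N)^s:\ell(f_S(n))\le r\}\le CN^{s-c/(r+1)}.$$

*(c) For each fixed $r<r_S$, the set $\{n\in\mathbb N^s:\ell(f_S(n))\le r\}$ has Banach density zero.*

The partition and the constants do not depend on $r$. If $\ell(f(n))\le r$ everywhere, then (c) forces $r_S\le r$ for all $S$, and (a) is the theorem of Bell and Smertnig.

**Corollary 2.** *For every $r$, the set $\{n\in\mathbb N^d:\ell(f(n))\le r\}$ consists of the parts with $r_S\le r$ and an exceptional set. The exceptional set has Banach density zero and has $O_r(N^{d-c/(r+1)})$ points in $[0,N)^d$.*

*Proof.* Under the parametrization of $S$, the preimage of $[0,N)^d$ lies in $[0,N)^s$. The preimage of any cube of side $N$ lies in a cube of side $O(N)$. Apply (a), (b) and (c). ∎

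This extends the results of [B2, M, BCH] on D-finite series to all $d$ and $r$, and adds a power saving even when $d=1$. The case $r=0$ is a multivariate theorem of Skolem–Mahler–Lech type.

**Corollary 3 (gap theorem).** *Let $L(N)=\max_{n\in[0,N)^d}\ell(f(n))$. Either $L(N)\gg\Lambda(N)$ for all large $N$, or $L$ is bounded, $f$ has the form (1) on every part, and $F$ is rational.*

*Proof.* If every $r_S$ is finite, use (a) and sum geometric series. Otherwise apply (b) to a part with $r_S=\infty$, with side $N'=\lfloor\varepsilon N\rfloor$ and $r=\lfloor c\Lambda(N')\rfloor$. Here $\varepsilon>0$ is fixed so that $[0,N')^s$ maps into $[0,N)^d$ for large $N$. The bound in (b) is then $o(N'^s)$, so $L(N)>r$. ∎

As an example, $n!$ and $\binom{2n}{n}$ satisfy no constant-coefficient recurrence on any infinite progression. By Theorem 1, for a fixed finite set of primes and almost all $n$, writing either number as a sum of signed products of powers of those primes requires $\gg\Lambda(n)$ terms.

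**Limits of the results.** Take $f(n)=n$ and $G=\langle-1,2,3\rangle$. The exceptional set for $r=1$ is infinite. Also, $L$ is unbounded and $L(N)=O(\Lambda(N)^2)$; see [DH]. So the optimal threshold in Corollary 3 lies between $\Lambda$ and $\Lambda^2$. I do not determine it.

**Method.** As in Bézivin's work, we treat a recurrence as a unit equation. Since consecutive terms are no longer available, we use recurrences between arbitrarily spaced terms. Sections 3 and 4 give a zero estimate that is uniform enough for these recurrences. Section 5 treats unit equations with many terms and varying coefficients. Section 6 combines the two.

## 2. Quoted results

**(T1)** [GS, ES] A subset of $\mathbb N^s$ defined by a Boolean combination of rational linear inequalities is a finite disjoint union of simple linear sets.

**(T2)** [L1, L2] The D-finite series form an algebra that contains the rational power series and is closed under Hadamard products. A series is D-finite if and only if, in each variable, it satisfies a nonzero linear ordinary differential equation with coefficients in $K[x]$. The coefficients of a D-finite series lie in a finitely generated field (see also [BS, §4]).

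**(T3)** [C] Given finitely many nonzero elements of a finitely generated field of characteristic zero, there are infinitely many primes $p$ for which the field embeds in $\mathbb Q_p$ with these elements becoming units.

**(T4)** [P] An absolutely irreducible hypersurface of degree $D\ge2$ in $\mathbb A^s_{\mathbb Q}$ has $O_{s,D,\varepsilon}(N^{s-2+1/D+\varepsilon})$ points in any cube of side $N$.

**(T5)** [EF, Theorem 1.1] Let $E$ be a number field, with absolute values $\|\cdot\|_v$ normalized as for the absolute Weil height. Let $\Sigma$ be a finite set of places, $t\ge2$ and $0<\delta\le1$. For each $v\in\Sigma$, choose $t$ distinct forms $L_{jv}$ among $X_1,\dots,X_t,X_1+\dots+X_t$, and reals $c_{jv}$, such that $\sum_jc_{jv}=0$ for each $v$ and $\sum_v\max_jc_{jv}\le1$. Consider the points $y\in E^t$ satisfying
$$\prod_{v\in\Sigma}\max_j\big(\|L_{jv}(y)\|_vQ^{-c_{jv}}\big)\prod_{v\notin\Sigma}\max_j\|y_j\|_v\le Q^{-\delta}$$
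for some $Q\ge t^{1/\delta}$. They lie in at most $10^64^tt^{10}\delta^{-3}\log^2(6t/\delta)$ proper linear subspaces.

We also use two elementary bounds. A nonzero polynomial of degree $D$ has at most $DN^{s-1}$ zeros in a cube of side $N$. A fixed variety of dimension $e$ has $O(N^e)$ points in such a cube.

By (T2), we may and do assume that **$K$ is the algebraic closure of a finitely generated field**.

If $f$ is D-finite, then so is every $f_S$, and in particular every forward shift of $f$. Indeed, let $F_S$ be the generating series of $f_S$. The Hadamard product of $F(x)\prod_j(1-y_j)^{-1}$ and $x^a\prod_j(1-x^{b_j}y_j)^{-1}$ is $x^aF_S(x^{b_1}y_1,\dots,x^{b_s}y_s)$. In its differential equation with respect to $y_j$, substitute $y_i=x^{-b_i}z_i$ and extract the coefficient of a suitable monomial in $x$. This gives a nonzero equation for $F_S(z)$ with respect to $z_j$.

## 3. Regular difference systems

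Let $s\ge1$ and $n=(n_1,\dots,n_s)$. Let $\mathcal F$ be the space of functions $\mathbb N^s\to K$, where two functions are identified if they agree outside the zero set of a nonzero polynomial. It is a vector space over $K(n)$. The shifts $\sigma_ig(n)=g(n+e_i)$ act on it injectively and semilinearly. A *rational hyperplane* is an affine hyperplane defined over $\mathbb Q$.

**Lemma 4.** *Let $f:\mathbb N^s\to K$ be D-finite.*

*(i) The shifts of $f$ span a finite-dimensional $K(n)$-subspace of $\mathcal F$.*

*(ii) If $f=0$ in $\mathcal F$, then the support of $f$ lies in finitely many rational hyperplanes.*

*Proof.* Extend $f$ by zero to $\mathbb Z^s$. Let $V_L$ be the $K$-span of the functions $p(n)f(n+b)$, where $\deg p\le L$, $b\in\mathbb Z^s$ and $|b|\le L$. We first recall the standard holonomicity bound $\dim V_L=O(L^s)$.

Put $\theta_i=x_i\partial/\partial x_i$. Let $F_1=F,\dots,F_k$ be derivatives of $F$ spanning all its derivatives over $K(x)$. Choose a polynomial $Q\ne0$ with $Q\theta_iF_j\in\sum_lK[x]F_l$ for all $i,j$. The generating series of elements of $V_L$ are spanned by the $x^{-b}\theta^aF$ with $|a|,|b|\le L$. By Leibniz's rule, these have the form $(x_1\cdots x_sQ)^{-L}\sum_lp_lF_l$ with polynomials $p_l$ of degree $O(L)$. The bound follows.

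(i) If $t$ shifts are independent in $\mathcal F$, then $\dim V_L\ge t\binom{L+s}{s}$ for large $L$. So $t$ is bounded.

(ii) Let $X$ be an irreducible component of the Zariski closure of the support, of dimension $e<s$. Multiplying $f$ by a suitable polynomial gives a function $g$ whose support is a dense subset of $X$. Let $t$ be the rank of $\Pi=\{b\in\mathbb Z^s:X+b=X\}$.

There are $\gg L^{s-t}$ vectors $b$ with $|b|\le L$ that are distinct modulo $\Pi$. The corresponding varieties $X-b$ are distinct. Hence a relation $\sum_bp_b(n)g(n+b)=0$ forces each polynomial $p_b$ to vanish on $X-b$. It follows that $\dim V_{L+O(1)}\gg L^{s-t+e}$, so $t\ge e$.

But $X$ contains an integer translate of $\Pi$, whose closure is a rational affine subspace of dimension $t$. Therefore $X$ equals that subspace. ∎

A *system* on $\mathbb N^s$ consists of a column-valued function $v:\mathbb N^s\to K^k$, a nonzero $P\in K[n]$, and matrices $A_1,\dots,A_s\in\mathrm{GL}_k(K[n,1/P])$, subject to two conditions:

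* Each $PA_i$ is polynomial, and $P(n)v(n+e_i)=(PA_i)(n)v(n)$ for all $n\in\mathbb N^s$.
* The semilinear bijections $\sigma_iw=w(n+e_i)A_i(n)$ of the row space $K(n)^k$ commute.

For $h\in\mathbb N^s$, write $\sigma^hw=w(n+h)A_h(n)$. Iterating along a fixed monotone lattice path from $0$ to $h$ gives
$$P_h(n)v(n+h)=(P_hA_h)(n)v(n)\qquad(n\in\mathbb N^s).\tag{2}$$
Here $P_h$ is a product of integer translates of $P$, and $P_h$ and $P_hA_h$ are polynomial of degree $O(|h|)$.

A system can be *restricted* to a simple linear set $a+\sum b_i\mathbb N$ of rank $s$. To do so, compose $v$, $\prod_iP_{b_i}$ and $A_{b_1},\dots,A_{b_s}$ with the parametrization. This is an invertible affine change of variables in $K(n)$, under which the new $\sigma_i$ is the old $\sigma^{b_i}$.

Call a system *regular* if:

* **(R1)** No rational hyperplane contained in $\{P=0\}$ meets $\mathbb N^s$.
* **(R2)** For every $i$, every $w\in K(n)^k$ and every $K(n)$-subspace $W$, the set $\{j\in\mathbb N:\sigma_i^jw\in W\}$ either is $\mathbb N$ or has fewer than $k$ elements.

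The next lemma applies the $p$-adic method of Skolem, Mahler and Lech at a generic point. Its second step is modelled on the Christol–Dwork comparison between spectral norms and Newton polygons.

**Lemma 5.** *For every system there is $q\ge1$ with the following property. Let $b\in\mathbb N^s$ and $\tau=\sigma^{qb}$. For any $w\in K(n)^k$ and any subspace $W$, the set $\{j\in\mathbb N:\tau^jw\in W\}$ either is $\mathbb N$ or has fewer than $k$ elements.*

*Proof.* **Step 1: an absolute value.** By (T3), there are a prime $p>2k$ and an embedding $K\subset\overline{\mathbb Q}_p$ such that $P\in\mathbb Z_p[n]$ is nonzero modulo $p$ and all $A_i^{\pm1}$ have entries in $\mathbb Z_p[n,1/P]$.

The polynomial $\prod_{h\in\mathbb F_p^s}\bar P(n+h)$ has a non-root over $\overline{\mathbb F}_p$. Lift it to $\xi\in\mathcal O^s$, where $\mathcal O$ is the ring of integers of a finite unramified extension of $\mathbb Q_p$. Then $P(\xi+h)$ is a unit for every $h\in\mathbb Z^s$.

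Substitute $n=\xi+pz$ and give $K(n)$ the Gauss absolute value in $z$. Put $\varepsilon=|p|$ and $q=p^2\,\#\mathrm{GL}_k(\mathcal O/p\mathcal O)$. Each $A_{pb}(n+jpb)$ is congruent to $A_{pb}(\xi)$ modulo $p$, so
$$A_{qb}\equiv A_{pb}(\xi)^{q/p}\equiv I\pmod p.$$
Write $\tau$ also for the automorphism $n\mapsto n+qb$ of $K(n)$. It moves $z$ by a multiple of $p$. Thus $|\tau x-x|\le\varepsilon|x|$ for polynomials $x$, and hence for their quotients. Consequently the additive operator $\Delta=\tau-1$ on $K(n)^k$ has norm at most $\varepsilon$ for the maximum norm.

**Step 2: coordinates of $\Delta^tw$.** We may assume $w\ne0$. Take $l\le k$ maximal such that $w,\dots,\Delta^{l-1}w$ are independent. Let $V$ be their span, and write $\Delta^lw=\sum_{i<l}a_i\Delta^iw$. For a scalar $x$ and a vector $u$,
$$\Delta(xu)=x\Delta u+(\tau x-x)(\Delta u+u).\tag{3}$$
So $\Delta V\subset V$. Put
$$\gamma=\max\Big(\varepsilon,\max_i|a_i|^{1/(l-i)}\Big),\qquad \Big\|\sum_{i<l}x_i\Delta^iw\Big\|_*=\max_i|x_i|\gamma^i.$$
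Let $M$ be the *linear* operator on $V$ that agrees with $\Delta$ on this basis. Then $\|M\|_*\le\gamma$, and (3) gives $\|\Delta-M\|_*\le\varepsilon\max(1,\gamma)$. In particular $\|\Delta\|_*\le\gamma$.

Suppose $\gamma>\varepsilon$. Then $\|\Delta-M\|_*<\gamma$, and telescoping gives $\|\Delta^t-M^t\|_*<\gamma^t$. By the Newton polygon of $X^l-\sum a_iX^i$, the operator $M$ has an eigenvalue of absolute value $\gamma$ in an extension field. Hence $\|M^t\|_*\ge\gamma^t$, and so $\|\Delta^t\|_*\ge\gamma^t$.

On the other hand, the inclusion $V\subset K(n)^k$ has a linear left inverse, so $\|\cdot\|_*$ is equivalent to the maximum norm. Step 1 then gives $\|\Delta^t\|_*=O(\varepsilon^t)$, a contradiction. Thus $\gamma=\varepsilon$, and
$$\Delta^tw=\sum_{i<l}a_{ti}\Delta^iw\qquad\text{with }|a_{ti}|\le\varepsilon^{t-i}.$$

**Step 3: any $l$ iterates are independent.** Let $0\le j_1<\dots<j_l$, and write $(X)_t$ for the falling factorial. Since $\tau^j=\sum_t\binom jt\Delta^t$, the $i$-th coordinate of $\tau^{j_a}w$ is $\varphi_i(j_a)/i!$, where
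$$\varphi_i(X)=(X)_i+\sum_{l\le t\le j_l}a_{ti}\frac{i!}{t!}(X)_t.$$
Every coefficient in the last sum has absolute value less than $1$. This is clear for $t<p$. For $t\ge p$ it follows from $t-i>t/2\ge \operatorname{ord}_p(t!)$.

The quotient $\det(\varphi_i(j_a))/\prod_{a<a'}(j_{a'}-j_a)$ is multilinear in $\varphi_0,\dots,\varphi_{l-1}$. It takes integer values on integer polynomials, and equals $1$ on $(X)_0,\dots,(X)_{l-1}$. For our $\varphi_i$ it is therefore at distance less than $1$ from $1$, and so is nonzero.

Thus any $l$ of the iterates span $V$. If $W$ contains $k$ of them, it contains them all. ∎

**Proposition 6.** *For every system, $\mathbb N^s$ has a finite partition into simple linear sets such that the restriction to each part of rank $s$ is regular.*

*Proof.* Choose rational affine forms defining the rational hyperplanes in $\{P=0\}$. By (T1), partition $\mathbb N^s$ into simple linear sets on which each form has constant sign. Split each part of rank $s$ into residue classes of its parameters modulo $q$. By Lemma 5, the restrictions now satisfy (R2).

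On a part of rank $s$, the linear coefficients of each form, written in the parameters, are all nonnegative or all nonpositive, and are not all zero. The rational hyperplanes of the restricted system are finitely many level sets of these forms. They therefore miss $(t,\dots,t)+\mathbb N^s$ for large $t$.

Restricting to this translate gives (R1) and preserves (R2). Its complement is a finite disjoint union of simple linear sets of smaller rank. ∎

## 4. A uniform zero estimate

Let $Z\subset\mathbb N^s$, let $B$ be a cube of side $N$, and let $\mathcal H$ be a nonempty set of lattice points in $[0,H)^s$. For $h\in\mathcal H$ we have $|Z\cap(B+h)|\ge|Z\cap B|-sHN^{s-1}$. Averaging over $h$ gives, for every $t\ge0$,
$$|Z\cap B|\le\#\{n\in B:|Z\cap(n+\mathcal H)|>t\}+\frac{tN^s}{|\mathcal H|}+sHN^{s-1}.\tag{4}$$

**Proposition 7.** *Fix a regular system and put $\delta=1/(sk+2)$. Let $w\in K[n]^k$ have degree at most $D$, where $D\ge1$, and suppose $wv\ne0$ in $\mathcal F$. Then $wv$ has $O(DN^{s-\delta})$ zeros in every cube of side $N$. The implied constant depends only on the system.*

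*Proof.* **Step 1: zeros of $P$.** We claim that $P$ has $O(N^{s-4/3})$ zeros in every cube. By (R1), we need only consider components of $\{P=0\}$ that are not rational hyperplanes. If the integer points of such a component are not dense in it, they lie in a variety of dimension at most $s-2$. If they are dense, the component is defined over $\mathbb Q$ and has degree at least $2$, so (T4) applies.

**Step 2: an auxiliary zero set.** Let $U$ be the $K(n)$-span of all $\sigma^hw$, and let $l=\dim U$. Choose a generator $\omega$ of $\bigwedge^lU$ whose coordinates are coprime polynomials. Let $\iota$ denote contraction, and put
$$y(n)=\iota_{v(n)}\omega(n),\qquad Y=\{n\in\mathbb N^s:y(n)=0\}.$$
From $w\wedge\omega=0$ we get $(wv)\omega=w\wedge y$. Hence $y$ is not zero as a vector over $\mathcal F$. We claim that
$$|Y\cap B|=O(N^{s-1/3})\tag{5}$$
for every cube $B$ of side $N$, with a constant independent of $w$.

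Since $\sigma_iU=U$, we have $\omega(n+e_i)\bigwedge^lA_i(n)=\mu_i(n)\omega(n)$ for some $\mu_i\in K(n)^*$. Both the left side and $\omega$ have coprime coordinates in the factorial ring $K[n,1/P]$. So $\mu_i$ is a unit of that ring. Contracting with $v(n)$ gives
$$y(n+e_i)\textstyle\bigwedge^{l-1}A_i(n)=\mu_i(n)y(n)\qquad\text{when }P(n)\ne0.$$
Thus an edge $\{n,n+e_i\}$ can join $Y$ to its complement only if $P(n)=0$.

Join each point of $Y\cap B$ to each point of $B\setminus Y$ by adjusting the coordinates in order. Each edge lies on at most $N^{s+1}$ of these paths. By Step 1,
$$|Y\cap B|\,|B\setminus Y|\ll N^{2s-1/3}.$$
So the smaller of the two sets has $O(N^{s-1/3})$ points. For $N\ge N_0$, where $N_0$ depends only on $P$, it occupies a proportion less than $2^{-s-1}$ of $B$.

It follows that nested cubes with sides $N_0\le N\le N'\le2N$ have the same majority set. Any two cubes of side at least $N_0$ can be enlarged by such steps to a common cube. So they all have the same majority set.

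Suppose this set is $Y$. For every $n\notin Y$, the cube $n+[0,N_0)^s$ then meets both $Y$ and its complement, and so contains a zero of $P$. The support of $y$ would lie in a hypersurface, which is false. This proves (5).

**Step 3: many shifts span $U$.** Let $W$ be a proper subspace of $U$. The set $X=\{h\in\mathbb N^s:\sigma^hw\in W\}$ is not all of $\mathbb N^s$. By (R2), each axis-parallel line of $\mathbb N^s$ either lies in $X$ or meets it in fewer than $k$ points.

Any set with these two properties has at most $skH^{s-1}$ points in $[0,H)^s$. Indeed, a line through a point outside $X$ shows that fewer than $k$ slices $h_s=\text{const}$ lie in $X$, and induction on $s$ applies to the other slices.

**Step 4: counting.** Let $Z$ be the zero set of $wv$. Apply (4) with $\mathcal H=[0,H)^s$ and $t=skH^{s-1}$.

Suppose $|Z\cap(n^*+\mathcal H)|>t$. By Step 3, there are $h_1,\dots,h_l\in\mathcal H$ such that $n^*+h_j\in Z$ and the $\sigma^{h_j}w$ form a basis of $U$. The vectors $w_j=P_{h_j}\sigma^{h_j}w$ are polynomial, and $w_j(n^*)v(n^*)=0$ by (2). Moreover
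$$w_1\wedge\dots\wedge w_l=\pi\omega,$$
where $\pi$ is a nonzero polynomial of degree $O(D+H)$, determined by $w$ and the $h_j$. Contracting gives $\pi(n^*)y(n^*)=0$.

There are at most $H^{sk}$ choices of the $h_j$. Hence (4) and (5) give
$$|Z\cap B|\ll N^{s-1/3}+DH^{sk+1}N^{s-1}+N^s/H.$$
Take $H=\lceil N^\delta\rceil$. ∎

## 5. Unit equations with varying coefficients

Fix a ring $R=\mathbb Z[z_1,\dots,z_e]\subset K$ containing $G$. An element of $R$, or of $R[n]$, has *size at most $T$* if it is given by an integer polynomial in the $z_i$ (and $n$) of degree at most $T$ whose coefficients have absolute values summing to at most $2^T$.

Let $\operatorname{ht}$ be the absolute logarithmic Weil height. Let $\rho$ be the rank of $G$, and fix a norm $|\cdot|$ on $G_{\mathbb R}=G\otimes\mathbb R$. Constants in this section may depend on $R$, its generators, and $G$.

We need specializations that preserve an arbitrary nonzero element while satisfying height bounds independent of that element.

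**Lemma 8.** *Suppose $\rho\ge1$. There is $C$ such that, for every nonzero $\beta\in R$, there is a set $\Phi$ of at most $C$ ring homomorphisms $\phi:R\to\overline{\mathbb Q}$ satisfying $\phi(\beta)\ne0$, $\operatorname{ht}(\phi(z_i))\le C$, and*
$$|g|\le C\max_{\phi\in\Phi}\operatorname{ht}(\phi(g))\qquad(g\in G).$$

*Proof.* Embed $R$ in $R'=\mathbb Q[t,1/D(t),\theta]$. Here $t$ is a transcendence basis, possibly empty, and $\theta$ has monic minimal polynomial $\mu\in\mathbb Q[t][X]$. Homomorphisms from $R'$ to a field of characteristic zero correspond to pairs $(\tau,\vartheta)$ with $D(\tau)\ne0$ and $\mu(\tau,\vartheta)=0$. Taking norms shows that every nonzero element of $R'$ divides a nonzero element of $\mathbb Q[t]$.

Consider the linear forms $g\mapsto\log|\iota\phi(g)|_p$ on $G_{\mathbb R}$. Here $\phi:R'\to\overline{\mathbb Q}$ has $\phi(t)$ rational, $p\le\infty$, and $\iota:\overline{\mathbb Q}\to\mathbb C_p$ is an embedding. We claim that these forms span the dual of $G_{\mathbb R}$.

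For fixed $\phi$, the $S$-unit theorem shows that their common kernel is spanned by the $g\in G$ with $\phi(g)$ a root of unity. So the common kernel over all $\phi$ is a rational subspace. If it were nonzero, there would be a nontorsion $g\in G$ for which every $\phi(g)$ is a root of unity. These roots of unity have degree at most $\deg_X\mu$. Thus, for some $a\ge1$, every $\phi$ would kill $g^a-1$. This is impossible, since $g^a-1$ divides a nonzero polynomial in $t$.

Choose a basis $L_1,\dots,L_\rho$ among these forms, arising from places $p_j$ and rational points $\tau_j$. We may assume $|g|=\max_j|L_j(g)|$. By continuity of roots, there are $\eta_j\in\mathbb Q^*$ with the following property. Above every point $\tau$ over $\mathbb C_{p_j}$ within distance $|\eta_j|_{p_j}$ of $\tau_j$ in the maximum norm, there is a homomorphism $\psi:R'\to\mathbb C_{p_j}$ with
$$\big|\log|\psi(g)|_{p_j}-L_j(g)\big|\le|g|/2\qquad(g\in G).$$

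Given $\beta$, choose a nonzero multiple $\beta_0\in\mathbb Q[t]$. Tuples of roots of unity are Zariski dense, so some such tuple $\zeta$ satisfies $(D\beta_0)(\tau_j+\eta_j\zeta)\ne0$ for all $j$. Let $\Phi_j$ consist of all homomorphisms $R'\to\overline{\mathbb Q}$ above $\tau_j+\eta_j\zeta$, and put $\Phi=\bigcup_j\Phi_j$.

Then $|\Phi|\le\rho\deg_X\mu$, and $\phi(\beta)\ne0$ for $\phi\in\Phi$. The heights of $\phi(t)$ are bounded independently of $\zeta$. Hence so are those of $\phi(\theta)$ and $\phi(z_i)$.

Finally, let $|g|=|L_j(g)|$, and let $E$ be a number field containing the images of all $\phi\in\Phi_j$. For each embedding $\iota:E\to\mathbb C_{p_j}$, the maps $\iota\phi$ are all the homomorphisms above $\tau_j+\eta_j\iota(\zeta)$. So one of them satisfies $\big|\log|\iota\phi(g)|_{p_j}\big|\ge|g|/2$. Averaging over $\iota$ gives $2\sum_{\phi\in\Phi_j}\operatorname{ht}(\phi(g))\ge|g|/2$. ∎

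The next lemma uses the covering argument of Evertse, Schlickewei and Schmidt [ESS].

**Lemma 9.** *Let $\Gamma\le\overline{\mathbb Q}^*$ have rank at most $\rho$. Fix $t\ge2$, $T\ge1$ and $\alpha_1,\dots,\alpha_t\in\overline{\mathbb Q}^*$. Let $\mathcal Y$ be a finite set of points $y\in(\overline{\mathbb Q}^*)^t$, each satisfying*
$$\sum_jy_j=1,\qquad \max_j\operatorname{ht}(y_j)\ge16t^3T,\qquad y_j=\alpha_jb_ju_j$$
*for some $u_j\in\Gamma$ and some $b_j$ of height at most $T$. Then $\mathcal Y$ lies in at most $t^{Ct}$ proper linear subspaces, where $C$ depends only on $\rho$.*

*Proof.* Work in a number field containing all the numbers involved. Let $\Sigma$ be a finite set of places outside which they all have absolute value $1$. Put $y_0=1$ and
$$\lambda(y)=(\log\|y_j\|_v)_{0\le j\le t,\ v\in\Sigma},\qquad \log Q_y=\|\lambda(y)\|_1=2\sum_j\operatorname{ht}(y_j)\ge32t^3T.$$

The vectors $\lambda((\alpha_ju_j)_j)$ lie in a fixed real space of dimension at most $t\rho+1$. The $b_j$ contribute at most $2tT$ in norm. So each unit vector $\lambda(y)/\log Q_y$ lies within $\varepsilon=1/(16t^2)$ of that space. Cover its ball of radius $2$ by at most $(1+4/\varepsilon)^{t\rho+1}$ balls of radius $\varepsilon$. This divides $\mathcal Y$ into classes within which the unit vectors differ by at most $4\varepsilon$.

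Fix a class and one of its unit vectors $(\xi_{jv})$. For each $v$, choose $j(v)$ maximizing $\xi_{jv}$, and put $\theta=\sum_v\xi_{j(v)v}$. The product formula and $\xi_{0v}=0$ give $1/(2t)\le\theta\le1/2$.

Set $X_0=X_1+\dots+X_t$. At $v$, use the forms $X_j$ with $j\ne j(v)$ and the weights
$$c_{jv}=\xi_{jv}-\bar\xi_v,\qquad \bar\xi_v=\frac1t\sum_{j\ne j(v)}\xi_{jv}.$$
Then $\sum_v\bar\xi_v=-\theta/t$, so $\sum_v\max_jc_{jv}\le\theta+\theta/t\le1$.

For $y$ in the class and $Q=Q_y$, the product in (T5) is at most $Q^{4\varepsilon-\theta/t}\le Q^{-1/(4t^2)}$. Also $Q\ge t^{4t^2}$. Apply (T5) with $\delta=1/(4t^2)$ and sum over the classes. ∎

Consider an identity $\sum_{i=1}^mc_iu_i=0$ between functions on a set, where the $u_i$ take values in $G$. Say that it *splits* on a subset $\Omega'$ if $\{1,\dots,m\}$ has a partition into blocks $I$ such that, on $\Omega'$,

* $\sum_{i\in I}c_iu_i=0$ for every block $I$, and
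* $u_i/u_j$ is constant whenever $i$ and $j$ lie in the same block.

**Proposition 10.** *There is $C$ with the following property. Let $m\ge1$, $T\ge2$ and $a_1,\dots,a_m\in K$. Let $\Omega$ be a nonempty finite set, and let $u_i:\Omega\to G$ and $b_i:\Omega\to R$ be functions, with all values of the $b_i$ of size at most $T$. If $\sum_ia_ib_iu_i=0$ on $\Omega$, then this identity splits on a subset $\Omega'$ with*
$$|\Omega|\le(2m)^{Cm^2}T^{Cm}|\Omega'|.$$

*Proof.* If $G$ is finite, make all $u_i$ constant by the pigeonhole principle. So assume $\rho\ge1$. At the cost of a factor $2^m$, assume that each $b_i$ vanishes everywhere or nowhere. Indices of the first kind form singleton blocks and can be discarded.

Put $x_i=b_iu_i$ and $M=(2m)^{C_1m}$, where $C_1$ is a large constant. Let $W$ be the $K$-span of the vectors $x(\omega)$. If a proper subspace of $W$ contains $x(\omega)$ for at least a proportion $1/M$ of the $\omega$, keep only those $\omega$ and repeat. After at most $m$ steps we reach a set $\Omega_1$, with span $W$, such that $|\Omega|\le M^m|\Omega_1|$ and
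$$\#\{\omega\in\Omega_1:x(\omega)\in W'\}<|\Omega_1|/M\qquad\text{for every subspace }W'\subsetneq W.\tag{6}$$

Choose indices $J$ for which the projection $W\to K^J$ is an isomorphism. Then $W$ is defined by relations
$$\alpha_ix_i=\sum_{j\in J_i}\alpha_{ij}x_j\qquad(i\notin J),\tag{7}$$
where $\varnothing\ne J_i\subset J$ and all coefficients lie in $R\setminus\{0\}$.

Form a graph with an edge $ij$ whenever $j\in J_i$, and take its connected components as the blocks. The relation $\sum a_ix_i=0$ is a linear combination of the relations (7), each of which is supported in one block. So every block sum vanishes on $W$. It remains to make the ratios constant.

Let $\beta$ be the product of the coefficients in (7) and all nonzero minors of the matrix $(x_i(\omega))_{\omega\in\Omega_1,\,i}$. Take $\Phi$ from Lemma 8. Each $\phi\in\Phi$ preserves the rank of every submatrix, and $\operatorname{ht}(\phi(b_i(\omega)))=O(T)$.

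Fix $\phi\in\Phi$ and $i\notin J$. The numbers
$$y_j(\omega)=\frac{\phi(\alpha_{ij}x_j(\omega))}{\phi(\alpha_ix_i(\omega))}\qquad(j\in J_i)$$
sum to $1$. By Lemma 9, they all have height $O(m^3T)$ unless $y(\omega)$ lies in one of $m^{O(m)}$ proper subspaces. If $|J_i|=1$, the only coordinate equals $1$ and there are no exceptions.

Because $\phi$ preserves ranks and the coordinates in $J_i$ are independent on $W$, the $\omega$ belonging to one exceptional subspace have $x(\omega)$ in a proper subspace of $W$. Take $C_1$ large and use (6). Then the height bound holds, for all $\phi$ and $i$ simultaneously, on a set $\Omega_2$ with $|\Omega_2|\ge|\Omega_1|/2$.

Fix $\omega_0\in\Omega_2$. For an edge $ij$ and $\omega\in\Omega_2$, put
$$g=\frac{u_j(\omega)/u_i(\omega)}{u_j(\omega_0)/u_i(\omega_0)}.$$
The coefficients of (7) cancel in $y_j(\omega)/y_j(\omega_0)$. So $\operatorname{ht}(\phi(g))=O(m^3T)$ for every $\phi\in\Phi$, and Lemma 8 gives $|g|=O(m^3T)$.

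Thus $u_j/u_i$ takes $O((m^3T)^\rho)$ values on $\Omega_2$. Fix its value on each of the fewer than $m$ edges of a spanning forest. The pigeonhole principle gives the required $\Omega'$. ∎

**Corollary 11.** *Let $Q_1,\dots,Q_m\in R[n]$ have size at most $T$, where $T\ge2$. Suppose $\sum_iQ_i(n)u_i(n)=0$, with $u_i(n)\in G$, on a nonempty subset $\Omega$ of a cube $B$ of side $N\ge3$. Then the identity splits on a subset $\Omega'$ with*
$$\frac{|\Omega|}{|\Omega'|}\le\begin{cases}(2m)^{Cm^2}(T\log N)^{Cm}&\text{if }B=[0,N)^s,\\ (2\log N)^{C(m,T,s)}&\text{for any }B.\end{cases}$$

*Proof.* In the first case, $Q_i(n)$ has size $O(T\log N)$, and Proposition 10 applies directly.

If $B=a+[0,N)^s$, expand $Q_i(n)=\sum_{|\nu|\le T}a_{i\nu}(n-a)^\nu$. Apply Proposition 10 to the terms indexed by $(i,\nu)$, with $b_{i\nu}=(n-a)^\nu$ and $u_{i\nu}=u_i$. Its bound does not depend on the $a_{i\nu}$. Then merge blocks that contain terms with the same $i$. ∎

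## 6. Proof of Theorem 1

For a function $f$ on $\mathbb N^s$, put $Z_r=\{n:\ell(f(n))\le r\}$. We shall prove estimates of the form
$$\frac{|Z_r\cap B|}{N^s}\ll\frac1H+H^\kappa\Big(N^{-\delta}+\frac{\Theta}{N}\Big)\tag{8}$$
for all integers $H\ge2$ and all cubes $B$ of side $N\ge3$, where
$$\Theta=\begin{cases}(2r+2)^{C(r+1)^2}(H\log N)^{C(r+1)}&\text{if }B=[0,N)^s,\\ (2\log N)^{C(r,H)}&\text{otherwise.}\end{cases}$$
The positive constants $\kappa,\delta,C$ and the implied constant will be independent of $r$, $H$ and $B$.

**Estimate (8) implies (b) and (c).** For (c), let $N\to\infty$ and then $H\to\infty$.

For (b), take $H=\lceil2N^{c/(r+1)}\rceil$. If $r\le c\Lambda(N)$ and $N$ is large in terms of $c$, then
$$(r+1)^2\log(2r+2)\le4c^2\log N,\qquad(r+1)\log(H\log N)\le2c\log N.$$
Choose $c$ so small that these inequalities give $\Theta\le N^{1/2}$, and that $(\kappa+1)c\le\min(\delta,1/2)$. The right side of (8) is then $O(N^{-c/(r+1)})$. Bounded $N$ are absorbed into the constant.

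**Lemma 12.** *Theorem 1 holds for exponential polynomials $f(n)=\sum_{i=1}^lp_i(n)\lambda_i^n$, where $p_i\in K[n]$ and $\lambda_i\in(K^*)^s$.*

*Proof.* Let $\Gamma$ be generated by $G$ and the coordinates of the $\lambda_i$. Choose $q\ge1$ annihilating the torsion of both $\Gamma$ and $\Gamma/G$. Then $\Gamma^q=\{\gamma^q:\gamma\in\Gamma\}$ and its image in $\Gamma/G$ are torsion-free.

Partition $\mathbb N^s$ into residue classes $S$ modulo $q$, and work on one class. After collecting terms, we may assume that the $\lambda_i$ are distinct, that their coordinates lie in $\Gamma^q$, and that all $p_i\ne0$.

If all $p_i$ are constant and all $\lambda_i$ have coordinates in $G$, put $r_S=\sum_i\ell(p_i)$. Otherwise put $r_S=\infty$. Then (a) holds.

Let $r'\le r<r_S$, and let $\Omega=\{n\in B:\ell(f(n))=r'\}$ be nonempty. On $\Omega$, write
$$\sum_ip_i(n)\lambda_i^n-\sum_{j=1}^{r'}u_j(n)=0,\qquad u_j(n)\in G.$$
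By Corollary 11, applied to the group $\Gamma$, this splits on some $\Omega'$ with $|\Omega|\le\Theta|\Omega'|$. We claim that $\Omega'$ lies in a hyperplane or in a level set of a nonconstant $p_i$.

Suppose not. Then the differences of elements of $\Omega'$ generate a subgroup of finite index in $\mathbb Z^s$. If two exponential terms $i\ne i'$ shared a block, $(\lambda_i/\lambda_{i'})^n$ would be constant on $\Omega'$. The coordinates of $\lambda_i/\lambda_{i'}$ would be torsion, hence equal to $1$, which is false.

So there are disjoint sets $J_i\subset\{1,\dots,r'\}$ such that
$$p_i(n)=\sum_{j\in J_i}u_j(n)\lambda_i^{-n}\qquad(n\in\Omega'),$$
with every summand constant on $\Omega'$. By our supposition, $p_i$ is then a constant polynomial. It is nonzero, so $J_i\ne\varnothing$.

For $j\in J_i$ and $n,n'\in\Omega'$, we get $\lambda_i^{n-n'}=u_j(n)/u_j(n')\in G$. The coordinates of $\lambda_i$ are therefore torsion modulo $G$, and so lie in $G$. Hence $\ell(p_i)\le|J_i|$ for every $i$. This gives $r_S\le r'$, a contradiction.

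The claim gives $|\Omega'|\ll N^{s-1}$. Summing over $r'$ and enlarging the constants in $\Theta$ proves (8). ∎

**Lemma 13.** *Let $f$ be the first coordinate of $v$ in a regular system. Suppose that, for some $i$, the shifts $\sigma_i^jf$ with $j\in\mathbb N$ are linearly independent over $K$ in $\mathcal F$. Then (8) holds for every $r$. So Theorem 1 holds for $f$ with a single part and $r_S=\infty$.*

*Proof.* Say $i=1$. Choose a basis $\nu_1,\dots,\nu_t$ of the kernel of the map $K(n)^k\to\mathcal F$, $w\mapsto wv$. After multiplying by polynomials, we may assume that the $\nu_a$ are polynomial and that $\nu_a(n)v(n)=0$ for every $n$. Let $R$ be generated by $G$ and the coefficients of $P$, $PA_1$ and the $\nu_a$.

For $j<H$, let $w_j$ be the first row of $P_{je_1}A_{je_1}$. By (2),
$$w_j(n)v(n)=P_{je_1}(n)f(n+je_1).$$
The polynomial $P_{je_1}$ and the matrix $P_{je_1}A_{je_1}$ are products of $j$ translates of $P$ and of $PA_1$, respectively. So they have degree $O(H)$ and size $O(H^2)$.

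**A recurrence for each pattern.** Fix a set $J\subset\{0,\dots,H-1\}$ with $|J|=k+1$. The $\sigma_1^jf$ with $j\in J$ are dependent over $K(n)$. Let $J_0\subset J$ index a minimal dependent subfamily.

The vectors $w_j$ with $j\in J_0$, together with the $\nu_a$, satisfy a linear relation that is unique up to scaling. By Cramer's rule, its coefficients can be taken to be minors, up to sign. Applying this relation to $v$ gives
$$\sum_{j\in J_0}Q_j(n)f(n+je_1)=0\qquad\text{for all }n\in\mathbb N^s,\tag{9}$$
with nonzero $Q_j\in R[n]$ of degree $O(H)$ and size $O(H^2)$.

For some partial derivative $\partial=\partial/\partial n_a$, the function
$$g(n)=\sum_{j\in J_0}(\partial Q_j)(n)f(n+je_1)$$
is nonzero in $\mathcal F$. Otherwise, by minimality, every partial derivative of the vector $(Q_j)$ would be proportional to it over $K(n)$. All ratios $Q_j/Q_{j'}$ would be constant, and (9) would contradict independence over $K$.

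Since $P_{je_1}$ divides $P_{He_1}$, we have $P_{He_1}g=wv$ for a polynomial vector $w$ of degree $O(H)$. By Proposition 7, $g$ has $O(HN^{s-\delta})$ zeros in $B$.

**Counting occurrences of the pattern.** Consider the $n\in B$ such that $g(n)\ne0$ and $n+je_1\in Z_r$ for all $j\in J$. Divide them into at most $(r+1)^{k+1}$ nonempty sets $\Omega$ according to the values $\ell(f(n+je_1))$.

On each $\Omega$, write each $f(n+je_1)$ in (9) as a shortest sum of elements of $G$. This gives
$$\sum_{i=1}^mQ_{j(i)}(n)u_i(n)=0,\qquad 1\le m\le(k+1)r,$$
where $m\ge1$ because $g(n)\ne0$. By Corollary 11, this splits on some $\Omega'$ with $|\Omega|\le\Theta|\Omega'|$.

On $\Omega'$, write $u_i=\gamma_iu_I$ for $i$ in a block $I$, with constants $\gamma_i$ and a $G$-valued function $u_I$. The polynomial $Q_I=\sum_{i\in I}\gamma_iQ_{j(i)}$ vanishes on $\Omega'$. On the other hand,
$$0\ne g(n)=\sum_Iu_I(n)(\partial Q_I)(n)\qquad(n\in\Omega').$$
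So some $Q_I$ is a nonzero polynomial, and $|\Omega'|\ll HN^{s-1}$. After enlarging the constants in $\Theta$, we obtain
$$\#\{n\in B:n+je_1\in Z_r\text{ for all }j\in J\}\ll HN^{s-\delta}+H\Theta N^{s-1}.$$

Sum over the at most $H^{k+1}$ sets $J$. Then apply (4) with $\mathcal H=\{je_1:0\le j<H\}$ and $t=k$. This gives (8) with $\kappa=k+2$. ∎

**Completion of the proof.** We use induction on $d$. For $d=0$ there is a single value $a$, and we take $r_S=\ell(a)$.

Let $d=s\ge1$. Given a finite partition into simple linear sets, it suffices to prove the theorem for each $f_S$, because a composite of parametrizations is again one. Parts of rank less than $s$ are covered by induction. So we may freely pass to parts of rank $s$.

We first put $f$ in a system. If $f=0$ in $\mathcal F$, take $v=(f)$ and $A_i=1$. Otherwise, by Lemma 4(i), let the entries of $v$ be shifts of $f$, beginning with $f$, that form a $K(n)$-basis of the span of all shifts. Then $\sigma_iv=A_iv$ in $\mathcal F$. The $A_i$ are invertible because the shifts are injective and semilinear. The induced operators commute because the entries of $v$ are independent.

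In both cases, choose $P$ to clear the denominators of the $A_i^{\pm1}$. Multiply it by a polynomial vanishing wherever the resulting recurrences fail. This gives a system. By Proposition 6, we may assume that $f$ is the first coordinate of a regular system. If Lemma 13 applies, we are done.

Otherwise $f$ satisfies, in $\mathcal F$, a constant-coefficient recurrence in each coordinate direction. Its shifts then span a finite-dimensional space over $K$. Repeat the construction using a $K$-basis of this space, again with $v=(f)$ and $A_i=1$ if the space is zero. The $A_i$ are now commuting invertible constant matrices.

The entries of $v(n+e_i)-A_iv(n)$ are D-finite and are zero in $\mathcal F$. By Lemma 4(ii), we may take $P$ to be a product of rational affine forms. Apply Proposition 6 once more. On each part of rank $s$, condition (R1) says that the restricted $P$ has no zeros in $\mathbb N^s$. The restricted system therefore satisfies
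$$v(n)=A_1^{n_1}\cdots A_s^{n_s}v(0)\qquad\text{for all }n\in\mathbb N^s.$$
Its first coordinate is an exponential polynomial, and Lemma 12 completes the proof. ∎
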